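# Magnet-free light-shining-through-a-wall experiments to measure QCD axions up to 0.12 eV

Claude

*Autonomous unpublished manuscript*

## Abstract

After a haloscope discovery, a light-shining-through-a-wall (LSW) experiment could measure the axion-photon coupling and hence the local axion density. The HyperLSW proposal projects a 2% measurement for KSVZ axions of up to 45 meV with 300 km of alternating magnets. We show that the upper part of this range is incompatible with magnetostatics: the field on the beam axis falls short above 2.2 meV for the proposed aperture, and above 6.8 meV for any aperture. We then recover and exceed the projected reach by replacing the magnets with a guided millimetre wave that travels against the laser. With unchanged optical parameters and less than 1 MW of drive power per side, this design reaches the same precision from 20 to 120 meV. At 45 meV it needs 36 km. Masses above 57 meV require sources beyond present gyrotrons.

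## I. Introduction

A haloscope signal fixes the axion mass $m_a$ and the product $g^2\rho_a$ of the squared photon coupling and the local axion density. To learn whether axions make up most of the dark matter, one must measure $g$ separately.

Hoof, Jaeckel and Lucente [1] proposed to do this with HyperLSW, a very long LSW experiment whose magnets are arranged for the known mass. Their strongest benchmark, O2, is 304 km long and uses 11 T magnets with a 1.8 m aperture. It is projected to measure the KSVZ coupling to 2% for $2\,\mu\text{eV}\lesssim m_a\lesssim45$ meV. We know of no later LSW proposal with a greater reach for QCD axions.

Here we revisit the high-mass part of that range. Converting a 1064 nm photon into a 45 meV axion requires a field that varies with a period of 1.4 mm. A static field cannot do so in the middle of a metre-wide empty bore. A travelling wave can, and a wave of a few millitesla turns out to be enough.

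Section II sets out the strategy and its relation to earlier work, and Sec. III collects the LSW formulae. We design the experiment in Sec. IV, give its reach and remaining difficulties in Sec. V, and conclude in Sec. VI. The derivations are in the appendices.

## II. General strategy

### A. Assumptions and target

As in Ref. [1], we take $m_a$ to be known and require a 2% statistical error on $g$. We keep all optical and detector parameters of setup O2 and change only the field in which the conversion takes place. Any gain is therefore independent of better lasers, optical mirrors or photon counters.

### B. Choice of conversion field

Optical cavities on both sides of the wall were proposed in Ref. [2]. Phase matching by alternating magnets goes back to Refs. [3, 4], and helical and time-dependent fields were studied in Ref. [5].

Resonant axion production by two waves is also known, as is regeneration stimulated by a further wave. Beyer et al. [6] and An et al. [7] use pulsed lasers and project $g\sim10^{-7}\,\text{GeV}^{-1}$ for masses of 0.1 eV and above. Homma et al. [8] collide laser and microwave pulses without a wall. They project $10^{-13}\,\text{GeV}^{-1}$, with beams that restrict the mass to below 9 meV. We neither use nor test that projection. In STAX [9], millimetre waves are the light that crosses the wall, and static magnets are still needed.

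We borrow two tools from microwave engineering: corrugated guides used as undulators [10], and beam splitting by Talbot self-imaging [11]. Our contribution is to combine them into a continuous pump that runs inside two high-finesse optical cavities without placing anything in the laser beam, and to derive its reach.

## III. Summary of LSW physics

We set $\hbar=c=1$ and write $\hat m\equiv m_a/\text{meV}$. The number of signal photons is [1, 4]

$$
\mathcal S=\varepsilon_{\rm eff}\,\frac{P_\lambda\tau}{\omega}\,\beta_g\beta_r\left(\frac{g\Lambda}{2}\right)^4 ,\tag{1}
$$

where $\Lambda$ is the effective product of field and length on each side. For a static field and a laser with unit polarization vector $\mathbf e$,

$$
\Lambda=\left|\int dz\;\mathbf e\cdot\mathbf B\,e^{iqz}\right|,\qquad q=\frac{m_a^2}{2\omega}=2.17\,\hat m^2\ \text{m}^{-1}.\tag{2}
$$

Setup O2 has $\lambda=2\pi/\omega=1064$ nm, $P_\lambda=300$ W, $\tau=5000$ h and $\varepsilon_{\rm eff}=0.9$. Its boost factors obey $\beta^{-1}=\beta_0^{-1}+e^{-\zeta}$, with $\beta_0=10^5$ for generation and $10^6$ for regeneration.

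Each cavity has length $L$, Rayleigh length $L$ and its waist at the wall. The optimum of Ref. [1] relates $L$ to the aperture radius $R$ through

$$
\zeta\equiv\frac{\pi R^2}{\lambda L}=15.74 ,\tag{3}
$$

so that $R=0.9$ m corresponds to $L=152$ km. We keep $\zeta$ fixed when we change $L$. Equation (1) then becomes $\mathcal S=2.24\times10^{39}\,(g\Lambda/2)^4$.

A 2% measurement needs $\mathcal S=172.5$ [1]. With $g_{\rm KSVZ}=3.92\times10^{-13}\,\hat m\ \text{GeV}^{-1}$ and $1\ \text{T m}=0.990$ GeV, the target is

$$
\Lambda_{\rm req}=\frac{2716\ \text{T m}}{\hat m}.\tag{4}
$$

As a check, O2 has $N=1.17\times10^4$ magnets of length 10 m per side. Aligned magnets give $\Lambda=1.29\times10^6$ T m, which meets the target at 2.1 μeV. Alternating magnets with perfectly sharp edges give $\Lambda=2NB/q$, which meets it up to 44 meV. Both values agree with Ref. [1].

## IV. Optimizing the setup for heavy axions

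### A. The limit of static magnets

The term $2B/q$ comes entirely from the sharp edges. Reference [1] considers smoother profiles in its error analysis, but computes the reach with sharp ones. Real fields are smooth on the scale of the bore, as is familiar from undulator design.

Let a static field have no sources for $r\le R$, and let $\int dz\,\max_{r=R}|\mathbf B|\le B_wL$. We prove in Appendix A that, along any line parallel to the axis at radius $r$,

$$
\Lambda\le B_wL\,\frac{I_0(qr)}{I_0(qR)} ,\tag{5}
$$

where $I_0$ is a modified Bessel function. This holds for every arrangement of coils, iron and gaps.

We take $B_w=11$ T along the entire length and, like Ref. [1], evaluate the field on the axis. For O2 at 2.2 meV we have $qR=9.47$ and $I_0(qR)=1.71\times10^3$. Hence $\Lambda\le980$ T m, whereas Eq. (4) requires 1235 T m. The shortfall grows exponentially with $m_a^2$.

A narrower bore reduces $qR$, but it also shortens the cavity. Using Eq. (3) and $x^2/I_0(x)<1.91$,

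$$
\Lambda<\frac{1.91\,\pi B_w}{\lambda\zeta q^2}=\frac{8.3\times10^5\ \text{T m}}{\hat m^4}.\tag{6}
$$

This is below the target for $m_a>6.8$ meV, whatever the aperture. The bound is fairly tight, since a helical field with $qR=2.3$ reaches 5.2 meV (Appendix A).

These mass limits refer to the axis, and we do not prove a corresponding bound for diffraction of the outermost tail of the beam. That tail is not what the original projection relies on. At 45 meV, the Bessel ratio in Eq. (5) is below $e^{-39}$ for all $r<0.99R$, a region that holds all but $2\times10^{-7}$ of the laser power. None of the results below depends on Eq. (5).

### B. Replacing the magnets by a travelling wave

Let a pump wave of frequency $\Omega\ll\omega$ and wave number $k_p$ travel against the laser, with orthogonal polarization. One photon from each beam combines into an axion. This process is phase matched when

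$$
m_a^2=(\omega+\Omega)^2-(\omega-k_p)^2\simeq4\omega\Omega ,\tag{7}
$$

that is, at $\Omega/2\pi=51.9\,\hat m^2$ MHz. Behind the wall, an identical pump stimulates the reverse process and returns a photon at the laser frequency.

In both steps, a pump of peak magnetic field $B_p$ acts like a static field $B_p$ on a massless axion (Appendix B). The suppression in Eq. (5) is absent.

We guide the pump in a square copper duct of side $D=2R$. It encloses the circular optical aperture and so adds no clipping loss. The two walls parallel to the pump's electric field are smooth, and the other two carry quarter-wave grooves. The lowest mode has the profile $\cos(\pi x/D)\cos(\pi y/D)$. If it carries a power $\mathcal P$, then in SI units

$$
B_p^2=\frac{8\mu_0\mathcal P}{cD^2}.\tag{8}
$$

Suppose the duct fills the central fraction $f$ of each cavity. Including the pump profile and the diffraction of both photons and axions, Appendix B gives

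$$
\Lambda^2=\mathcal O\,(B_pfL)^2,\qquad \mathcal O\ge e^{-8\alpha/3}\cos4\alpha,\qquad \alpha=\frac{\pi^2}{16\zeta}.\tag{9}
$$

The lower bound equals 0.889, and we use $\mathcal O=0.88$.

### C. Separating the pump from the laser

The pump must be recirculated to save power, but no reflector or window can stand in the laser beam. We solve this with a splitter at each end of the duct.

There, the distance between the smooth walls steps from $D$ to $4D$. After a length

$$
Z=\frac{8D^2}{\lambda_p},\qquad\lambda_p=\frac{2\pi}{\Omega},\tag{10}
$$

the pump forms two copies of its original profile, centred at $x=\pm D$. The central strip $|x|<D/2$ is dark.

At this point we close the guide with a copper plate whose central strip is left open. The laser passes through the opening. The pump reflects from the plate and reassembles into the lowest duct mode. In paraxial optics this process is exactly lossless (Appendix C). Each optical cavity thus contains its own pump resonator, fed through small coupling holes in one plate.

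The splitters take up space and make no net contribution to $\Lambda$. Equations (3), (7) and (10) give $Z/L=8\zeta m_a^2/(\pi\omega^2)$, and therefore

$$
f=1-\frac{2Z}{L}=1-2\left(\frac{m_a}{184\ \text{meV}}\right)^2 .\tag{11}
$$

This layout works below 130 meV.

### D. The required power

Let $r_s$ be the surface resistance of copper divided by the vacuum impedance. At room temperature, $r_s=4.99\times10^{-6}\,\hat m$ at the resonant frequency. We take the round-trip loss of the pump to be

$$
\delta=1.5\left[8r_s+\frac{32\pi^2r_sL}{\Omega^2D^3}+\frac{22}{(\Omega D)^{3/2}}\right].\tag{12}
$$

The three terms come from the end plates, the walls and non-paraxial errors in the splitters (Appendices C and D). The factor 1.5 is an allowance for imperfections, examined in Sec. V B.

At critical coupling, the source must supply $P_{\rm src}=\delta\,\mathcal P$ to each side. Combining Eqs. (3), (4), (8) and (9), the KSVZ target is met for

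$$
\mathcal P=\frac{5.33\times10^{12}\ \text{W}}{\hat m^2f^2\,(L/\text{km})},\tag{13}
$$

$$
\delta=1.5\left[3.99\times10^{-5}\,\hat m+\frac{1}{\hat m^3}\left(\frac{62.5}{\hat D}+\frac{19.4}{\hat D^{3/2}}\right)\right],\tag{14}
$$

where $\hat D\equiv D/\text{m}=0.146\sqrt{L/\text{km}}$. At any other drive power, the measurable coupling scales as $P_{\rm src}^{-1/2}$.

## V. Results and discussion

### A. Sensitivity for benchmark setups

Table I evaluates Eqs. (11), (13) and (14). The first five rows have the length of O2, and the last two are shortened versions.

**Table I.** Setups that measure the KSVZ coupling to 2% with O2 optics. Powers are per side.

| $m_a$ [meV] | $\Omega/2\pi$ [GHz] | $2L$ [km] | $D$ [m] | $f$ | $\mathcal P$ [MW] | $\delta$ [%] | $P_{\rm src}$ [MW] |
|---|---|---|---|---|---|---|---|
| 10 | 5.19 | 304 | 1.80 | 0.994 | 355 | 6.5 | 23 |
| 20 | 20.8 | 304 | 1.80 | 0.976 | 92 | 0.92 | 0.85 |
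| 45 | 105 | 304 | 1.80 | 0.880 | 22 | 0.34 | 0.076 |
| 100 | 519 | 304 | 1.80 | 0.410 | 21 | 0.60 | 0.13 |
| 120 | 747 | 304 | 1.80 | 0.150 | 108 | 0.72 | 0.78 |
| 45 | 105 | 36 | 0.62 | 0.880 | 189 | 0.50 | 0.95 |
| 57 | 169 | 26 | 0.53 | 0.808 | 193 | 0.48 | 0.92 |

At fixed $L$, $\ln P_{\rm src}$ is a convex function of $\ln m_a$, so its maximum on any interval lies at an endpoint. At the length of O2, the KSVZ range is therefore

$$
\begin{aligned}
m_a&\in[20,\,120]\ \text{meV}&&\text{for }P_{\rm src}=1\ \text{MW},\\
m_a&\in[10,\,120]\ \text{meV}&&\text{for }P_{\rm src}=23\ \text{MW}.
\end{aligned}\tag{15}
$$

The upper end is 2.7 times the mass projected in Ref. [1], and about 18 times the static limit of Eq. (6).

The design also beats the O2 projection taken at face value, which is $g/g_{\rm KSVZ}\simeq m_a/45$ meV at high masses. With 1 MW we obtain $g/g_{\rm KSVZ}=0.28$ at 45 meV and 0.36 at 100 meV. These are improvements by factors of 3.6 and 6.3. The same setup reaches the DFSZ coupling, $0.39\,g_{\rm KSVZ}$, from 33 to 100 meV.

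At 120 meV the KSVZ coupling equals the globular-cluster limit of $4.7\times10^{-11}\,\text{GeV}^{-1}$ [12]. Neutron-star cooling already disfavours standard hadronic models above about 16 meV through their nucleon couplings [13]. In this range the KSVZ line should be read as a benchmark for the photon coupling.

We do not improve on Ref. [1] below about 1 meV. The interval from 5.2 to 10 meV also remains difficult, since the pump would need up to roughly 0.6 GW. Helical magnets could cover it with a shorter laser wavelength. Equations (1)–(3) show that their mass reach scales as $\lambda^{-11/12}$, giving 9.9 meV if the same power and boost factors can be had at 532 nm.

### B. Potential issues

**Pump sources.** Continuous gyrotrons of about 1 MW exist at frequencies up to 170 GHz [14], which corresponds to 57 meV. The shortened setups need one such tube per side. The rows at 100 and 120 meV need sources that do not yet exist at the listed power.

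**Frequency control.** The pump resonator of the 36 km setup is 13 Hz wide. A 1 Hz linewidth has been reached with a 100 W gyrotron at 263 GHz [15]. Megawatt tubes have been stabilized with phase-locked loops [16], but we have to assume that they can reach the linewidth needed here. Both pumps must also be locked to one reference, because any frequency difference shifts the regenerated light.

**Mass resolution.** A mass error $\Delta m_a$ multiplies the signal by $\mathrm{sinc}^4(qfL\,\Delta m_a/m_a)$. For the 36 km setup, the first zero lies at $\Delta m_a/m_a=4.5\times10^{-8}$, and a bias of 0.5% in $g$ arises at $2.4\times10^{-9}$. This is similar to the resolution demanded in Ref. [1]. The resonance is centred by tuning $\Omega$.

**Mechanical tolerances.** Suppose the walls consist of 10 m panels with independent offsets of 0.1 mm rms, and the end plates are flat to $\lambda_p/1000$. By the first-order estimates of Appendix D, the resulting losses use at most three quarters of the allowance in Eq. (12), for every row of Table I.

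**Heating.** In the 36 km setup, the peak load on the end plates is about $0.9\ \text{MW/m}^2$. The peak laser intensity on the optical mirrors is $0.3\ \text{MW/cm}^2$, eight times that in O2.

Up to about 11 kW of pump power also escapes through each laser opening. For an ideal splitter, this leakage travels at angles of order 0.04 rad and can be intercepted by an absorbing section before the optical mirror. Fabrication errors will add leakage at shallower angles. Keeping that part away from the mirror is the main open engineering question.

**Backgrounds.** Pump photons are at least 370 times less energetic than signal photons. We assume the dark count rate of O2, which requires that discharges in the duct put no light into the regeneration mode.

### C. Cost

Reference [1] estimates about 1000 billion euro for an experiment with the O2 magnet design, almost all of it for magnets. Each half of O2 stores $1.4\times10^{13}$ J in its bore. Each half of the 36 km setup stores $2\mathcal PL/c=23$ kJ in a pump with $B_p=4$ mT, and its conversion region needs no cryogenics.

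At the tunnelling rate used in Ref. [1], the 36 km tunnel costs about 4 billion euro. We have not costed the duct or the gyrotrons.

## VI. Conclusions

We have examined how an LSW experiment can measure the coupling of a heavy QCD axion after a haloscope discovery. Our findings are:

- Static fields cannot provide the high-mass reach projected for HyperLSW. On the beam axis they fall short above 2.2 meV in the O2 bore, and above 6.8 meV in any bore.
- A guided wave at $\Omega\simeq m_a^2/4\omega$ removes this restriction. Self-imaging splitters allow it to be recirculated without obstructing the laser.
- With the same optics, the KSVZ coupling can be measured to 2% from 20 to 120 meV using less than 1 MW per side, and from 10 meV using 23 MW.
- At 45 meV the experiment needs no conversion magnets and is eight times shorter than O2.

These are analytic projections under the assumptions of Sec. V B. The splitter loss and leakage could be tested in a short prototype, since they do not depend on the length of the duct.

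## Appendix A: Static fields

### 1. Proof of the bound

Inside the bore, each Cartesian component of $\mathbf B$ is harmonic. The field of a finite magnet decays as $|z|\to\infty$. Integrating by parts in $z$, the function $b(x,y)=\int dz\,\mathbf e\cdot\mathbf B\,e^{iqz}$ therefore obeys

$$
\nabla_\perp^2b=q^2b ,
$$

and $|b|\le B_wL$ at $r=R$. For any real $\vartheta$, define

$$
h=\mathrm{Re}(e^{i\vartheta}b)-B_wL\,\frac{I_0(qr)}{I_0(qR)} .
$$

Then $\nabla_\perp^2h=q^2h$, and $h\le0$ on the boundary. At a positive interior maximum we would have both $\nabla_\perp^2h\le0$ and $q^2h>0$, which is impossible. Hence $h\le0$ for every $\vartheta$, which proves Eq. (5).

### 2. A helical field

The potential $(2B_0/q)\,I_1(qr)\sin(\varphi-qz)$ is harmonic. On the axis, its gradient is a rotating transverse field of magnitude $B_0$. A circularly polarized laser then has $\Lambda=B_0L/\sqrt2$, as in the helical scheme of Ref. [5].

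With $x=qR$, the largest field on the wall is

$$
B_w=2B_0\max\left\{I_1'(x),\ I_1(x)\sqrt{1+x^{-2}}\right\}.
$$

For $x=2.3$ this is $4.17\,B_0$, so $B_0=2.64$ T. At 5.2 meV we find $R=3.9$ cm, $L=287$ m and $\Lambda=535$ T m, which exceeds the required 522 T m. The small laser spot would raise the mirror intensity to about $20\ \text{MW/cm}^2$.

## Appendix B: Conversion in the pump

### 1. Plane waves

We work to leading order in $\Omega/\omega$ and $(\Omega D)^{-2}$. The interaction $ga\,\mathbf E\cdot\mathbf B$ gives

$$
(\Box+m_a^2)\,a=g\,\mathbf E\cdot\mathbf B,\qquad
\mathbf j=g\,(\mathbf E\times\nabla a-\mathbf B\,\partial_ta),
$$

where $\mathbf j$ is the effective current in Maxwell's equations.

The laser has $E_x=B_y=E_0\cos(\omega t-\omega z)$, and the pump has $E_y=B_x=B_p\cos(\Omega t+k_pz)$. Their product is

$$
\mathbf E\cdot\mathbf B=2E_0B_p\cos(\omega t-\omega z)\cos(\Omega t+k_pz).
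$$

The sum-frequency term has amplitude $E_0B_p$, frequency $\omega_a=\omega+\Omega$ and wave number $k_a=\omega-k_p$. It is on shell when Eq. (7) holds.

Over a length $\ell$, the axion amplitude grows to $|a_0|=gE_0B_p\ell/(2k_a)$. The axion and photon number fluxes are $k_a|a_0|^2/2$ and $E_0^2/(2\omega)$. Their ratio is

$$
p=\frac{\omega}{k_a}\left(\frac{gB_p\ell}{2}\right)^2\simeq\left(\frac{gB_p\ell}{2}\right)^2 .
$$

Behind the wall, $j_x=gB_p\cos(\Omega t+k_pz)\,(\partial_z-\partial_t)a$. Its component at frequency $\omega$ has wave number $\omega$ and amplitude

$$
|j_0|=\tfrac12\,gB_p(\omega_a+k_a)|a_0|\simeq gB_p\,\omega|a_0| .
$$

This current builds up a field $|j_0|\ell/2$, which gives the same probability $p$.

The returning half of the pump's standing wave is not phase matched to the forward laser beam. It only produces axions that travel away from the wall.

### 2. Finite beams

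The photon and axion envelopes obey the same paraxial equation, that of a free particle of mass $\omega$ with $z$ as time. In the Heisenberg picture, the transverse position is $X(z)=x+zp_x/\omega$.

The laser mode is a Gaussian with $\langle x^2\rangle=w_0^2/4$ and $\langle p_x^2\rangle=1/w_0^2$, where $w_0^2=2L/\omega=R^2/\zeta$. Let $\kappa=\pi/D$. Production at $z<0$, followed by regeneration into the same mode at $z'>0$, has the weight $C^2$, with one factor

$$
C=\langle\cos\kappa X(z')\,\cos\kappa X(z)\rangle
$$

for each transverse direction.

Put $\xi=z/L$ and $\alpha=\kappa^2w_0^2/4=\pi^2/(16\zeta)$. Then

$$
[\kappa X(z'),\kappa X(z)]=-2i\alpha(\xi'-\xi).
$$

Writing the cosines as exponentials and using the Baker–Campbell–Hausdorff formula,

$$
C=\tfrac12\,e^{-\frac\alpha2(\xi'-\xi)^2-i\alpha(\xi'-\xi)}
+\tfrac12\,e^{-\frac\alpha2[4+(\xi'+\xi)^2]+i\alpha(\xi'-\xi)} .
$$

The overlap $\mathcal O$ is the modulus of $C^2$ averaged over $\xi'$ and $-\xi$ in $[(1-f)/2,\,(1+f)/2]$. On this domain,

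$$
\overline{(\xi'-\xi)^2}=1+\frac{f^2}{6},\qquad\overline{(\xi'+\xi)^2}=\frac{f^2}{6}.
$$

Expanding $C^2$ gives four exponentials of weight $1/4$, each with a phase of at most $4\alpha$ in magnitude. Their mean damping exponent is $\alpha(5+f^2/3)/2\le8\alpha/3$. Taking the real part and applying Jensen's inequality yields Eq. (9).

We have extended the cosine profile beyond the duct. This changes $\mathcal O$ by at most about $2e^{-\zeta/2}<10^{-3}$, which is covered by rounding down to 0.88.

## Appendix C: The splitter

### 1. Self-imaging

The profile in $y$ is unchanged by the splitter. In $x$, the incoming mode is $\psi=\sqrt{2/D}\,\cos\kappa x$ for $|x|<D/2$ and zero elsewhere. Its expansion in the even modes of the wide section is

$$
\psi=\sum_{n\ \rm odd}c_n\phi_n,\qquad
\phi_n=\frac{\cos(\nu\kappa x)}{\sqrt{2D}},\qquad
c_n=\frac2\pi\,\frac{\cos(\pi\nu/2)}{1-\nu^2},\qquad\nu=\frac n4 .
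$$

Over the length $Z$, mode $n$ acquires the paraxial phase $\nu^2\kappa^2Z/(2\Omega)=\pi n^2/8$. For odd $n$,

$$
e^{-i\pi n^2/8}=e^{-i\pi/8}\,\sqrt2\,\cos(n\pi/4),
$$

as one checks for $n\equiv\pm1,\pm3\pmod 8$. Since $2\cos(n\pi/4)\,\phi_n(x)=\phi_n(x-D)+\phi_n(x+D)$, the field at the end plate is

$$
\frac{e^{-i\pi/8}}{\sqrt2}\,\big[\psi(x-D)+\psi(x+D)\big].
$$

It vanishes on the opening $|x|<D/2$. After the return trip, every mode has the phase $e^{-i\pi n^2/4}=e^{-i\pi/4}$, so $\psi$ is restored.

### 2. Conversion inside the splitters

Relative to the duct mode, the pump envelope at distance $s$ into a splitter is $e^{-iHs}\psi$, where $H=-(\partial_x^2+\kappa^2)/(2\Omega)$. This operator is real and is invertible on even functions. Therefore

$$
\int_0^Z ds\,e^{-iHs}\psi=iH^{-1}e^{-iHZ}\psi-iH^{-1}\psi .
$$

On the opening, the first term solves the homogeneous equation and is thus a multiple of $\cos\kappa x$. Its value at $x=0$ follows from the Green function, which is proportional to $\sin\kappa|x'|$. The two images are proportional to $\cos\kappa x'$ on $D/2<|x'|<3D/2$, so they are orthogonal to it, and the first term vanishes.

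The second term is purely imaginary. The envelope in the splitter at the other end is the complex conjugate, so the two contributions cancel along every ray parallel to the axis.

### 3. Non-paraxial loss

The next order in the dispersion relation adds the phase

$$
\theta_n=\frac{\nu^4\kappa^4Z}{8\Omega^3}=\left(\frac{\nu}{\nu_c}\right)^4,\qquad
\nu_c^4=\frac{2(\Omega D)^2}{\pi^3}.
$$

All rows of Table I have $\nu_c\gtrsim7$, so we may replace the sum over modes by an integral:

$$
\eta(t)\equiv\sum_nc_n^2\,(1-\cos t\theta_n)
\simeq\frac{4}{\pi^2}\int_0^\infty\frac{d\nu}{\nu^4}\,(1-\cos t\theta)
=\frac{0.187\,t^{3/4}}{\nu_c^3}.
$$

Here we used $\int_0^\infty du\,u^{-7/4}(1-\cos u)=\tfrac43\,\Gamma(\tfrac14)\cos\tfrac{3\pi}8$.

Let $U$ propagate over the length $Z$, and let $Q$ project onto the opening. Because $Q$ annihilates the paraxial images, both $\|QU\psi\|^2$ and $\|QU^\dagger\psi\|^2$ are at most $2\eta(1)\simeq2.9\,(\Omega D)^{-3/2}$. This bounds the leakage quoted in Sec. V B.

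The amplitude for returning to the duct mode satisfies

$$
|\langle\psi|U(1-Q)U|\psi\rangle|\ge1-\eta(2)-2\eta(1).
$$

The two splitters together therefore lose at most

$$
4\,[\eta(2)+2\eta(1)]\simeq\frac{22}{(\Omega D)^{3/2}}
$$

per round trip.

## Appendix D: Ohmic and mechanical losses

### 1. Ohmic losses

We use the standard surface-impedance results [17], with a copper conductivity of $5.8\times10^7$ S/m. Each end plate absorbs a fraction $4r_s$ of the incident power.

The duct mode meets each pair of walls at the grazing angle $\gamma=\pi/(\Omega D)$ and reflects $\gamma/D$ times per unit length. A reflection from a smooth wall loses $4\gamma r_s$. A reflection from a grooved wall loses $4\gamma y$, where $y$ is its normalized surface conductance.

We treat a groove of width $w$ as a shorted quarter-wave line with attenuation constant $r_s/w$. For a groove period $d$, this gives

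$$
y=\frac dw\left(1+\frac{\lambda_p}{4w}\right)r_s .
$$

Choosing $w=\lambda_p/4$ and $d=\lambda_p/3$ yields $y=8r_s/3$, which we round up to $3r_s$.

The power loss per unit length is then $16\pi^2r_s/(\Omega^2D^3)$. We apply this value to the whole round trip of length $2L$, including the wider splitter sections. This gives the second term of Eq. (12).

### 2. Mechanical errors

Displacing one wall by $h$ couples the lowest duct mode to mode $n$ with strength $n\pi^2h/(\Omega D^3)$ per unit length. Consider panels of length $s$ with independent offsets of rms size $\sigma$, and count all converted power as lost.

Summing over four walls and the round trip, first-order perturbation theory gives

$$
\delta_{\rm wall}\simeq8L\,\frac{\pi^4\sigma^2s}{\Omega^2D^6}\int_0^\infty dn\;n^2\,\mathrm{sinc}^2\!\left(\frac{\pi^2n^2s}{4\Omega D^2}\right)
=\frac{32\,\pi^{3/2}\sigma^2L}{D^3\sqrt{\Omega s}} .
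$$

For the 36 km setup with $\sigma=0.1$ mm and $s=10$ m, this is $9.1\times10^{-4}$.

An rms figure error $h$ on an end plate costs $(2\Omega h)^2$. For $h=\lambda_p/1000$, the two plates add $3.2\times10^{-4}$. The sum is $1.2\times10^{-3}$, compared with an allowance of $1.7\times10^{-3}$. The other rows of Table I use a smaller share of their allowance.
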